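\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Two inequalities of Ramanujan without the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\pi(x)^2<\frac{ex}{\log x}\,\pi(x/e)$ for every $x\ge 38\,358\,837\,683$. This integer cannot be lowered. The inequality had been established unconditionally up to $\exp(103)$ by Johnston and from $\exp(3158.442)$ on by Axler.

We also prove Robin's inequality for $5040<n\le\exp(10^{46})$ and for all $84$-free $n>5040$. The previous records were about $\exp(3\times10^{13})$ and $21$-free.
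\end{abstract}

\section{Introduction}

Let $\pi(x)$ be the number of primes up to $x$. Ramanujan showed in his notebooks \cite[Chapter 24]{Ber} that
\begin{equation}\label{ram}
\pi(x)^2<\frac{ex}{\log x}\,\pi\Big(\frac xe\Big)
\end{equation}
for all large $x$, without saying how large. We determine the threshold.

\begin{thm}\label{A}
Inequality \eqref{ram} holds for every real $x\ge38\,358\,837\,683$. The largest integer at which it fails is $38\,358\,837\,682$.
\end{thm}

The search for this threshold began with computations of Wheeler, Keiper and Galway reported in \cite{Ber}. Under the Riemann hypothesis, Hassani \cite{Has} gave an explicit range, and Dudek and Platt \cite{DP} then proved the statement of Theorem~\ref{A}. Unconditional work has advanced from both ends:
\[
\begin{array}{|l|c|c|}\hline
 & \text{from }38\,358\,837\,683\text{ up to} & \text{and beyond}\\ \hline
\text{Dudek and Platt \cite{DP}} & 1.15\times10^{16} & \exp(9658)\\
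\text{Axler \cite{Ax1}} & 10^{19} & \exp(9032)\\
\text{Platt and Trudgian \cite{PT2}} & \exp(58) & \exp(3915)\\
\text{Johnston \cite{Joh}, Axler \cite{Ax2}} & \exp(103) & \exp(3158.442)\\ \hline
\end{array}
\]
The preprint \cite{De} asserts \eqref{ram} inside the remaining gap. The numerical verification it offers there is a table and a plot, at arguments where $\pi(x)$ has never been computed, and we do not use it.

The two sides of \eqref{ram} differ by a relative amount $1/\log^4x$, so we need the prime number theorem with a relative error below $1/(3\log^4x)$. The Riemann hypothesis has been verified up to height $H=3\times10^{12}$, and Chirre and Helfgott \cite{CH} deduce from this a relative error of about $10^{-12}$. That is enough until $\log x\approx750$. Beyond this point the zeros above $H$ must be controlled, and the explicit density estimates of \cite{KLN,FKS} allow several hundred thousand of them at the edge of the zero-free region (see also \cite{Bel} for an explicit log-free estimate). We show in Proposition~\ref{few} that a region twice as wide contains at most $9$. The proof expands a square, following the counting argument of Heath-Brown \cite[\S12]{HB}, and uses a device of Stechkin \cite{Ste}. The square is arranged so that the zeros need not be well spaced, which keeps the constants small.

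In October 2026 OpenAI announced that $\zeta(s)\ne0$ for $\Re s>7/8$ \cite{OAI}, and Fiori and Jaskari \cite{FJ} have derived an explicit prime number theorem from this. That half-plane is much stronger than Proposition~\ref{few}, and their bound could replace Section~\ref{large} below. We have not seen this consequence for \eqref{ram} recorded. Our proofs do not depend on \cite{OAI}.

A second inequality of Ramanujan concerns the sum of divisors. Assuming the Riemann hypothesis, he proved \cite{Ram} that
\begin{equation}\label{rob}
\sigma(n)<e^{\gamma_0}\,n\log\log n
\end{equation}
for all large $n$, where $\gamma_0$ is Euler's constant. Robin \cite{Rob} showed that \eqref{rob} holds for all $n>5040$ if and only if the hypothesis is true, so here we obtain only a partial result. Morrill and Platt \cite[Theorem 13]{MP} checked \eqref{rob} for
\begin{equation}\label{MP}
5040<n\le10^{10^{13.11485}},\qquad\text{which covers }\log n\le2.9\times10^{13}.
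\end{equation}
It is also known for $t$-free $n>5040$ when $t=5$ \cite{CLMS}, $7$ \cite{SP}, $11$ \cite{BT}, $20$ \cite{MP} and $21$ \cite{Ax3}.

\begin{thm}\label{B}
An integer $n>5040$ that violates \eqref{rob} exceeds $\exp(10^{46})$ and is divisible by every positive integer up to $2\times10^{25}$. In particular, \eqref{rob} holds for every $n>5040$ not divisible by $2^{84}$.
\end{thm}

The gain comes from a convexity argument, which reduces the effect of the unverified zeros from order $(\log H)/H$ to order $(\log H)/H^2$. Neither theorem requires a new machine computation.

\subsection*{Notation}
\begin{itemize}
\item $\theta(x)=\sum_{p\le x}\log p$ and $\psi(x)=\sum_{n\le x}\Lambda(n)$. Throughout, $u=\log x$.
\item $\rho=\beta+i\gamma$ runs over the non-trivial zeros of $\zeta$, with multiplicity. We write $N(\alpha,T)$ for the number of those with $\beta\ge\alpha$ and $0<\gamma\le T$.
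\item $H=3\times10^{12}$ and $h=\log H=28.7296\ldots$
\item $O^*(R)$ denotes a quantity of absolute value at most $R$.
\end{itemize}

\section{General principle}

Theorem~\ref{A} reduces to a single estimate for $\theta$.

\begin{lem}[Conversion from $\theta$ to $\pi$]\label{conv}
Suppose that
\begin{equation}\label{goal}
|\theta(x)-x|\le\frac{0.29\,x}{\log^4x}
\end{equation}
for all $x\ge e^{50}$. Then \eqref{ram} holds for all $x\ge e^{101}$.
\end{lem}

We prove \eqref{goal} by different means below and above $e^{720}$. The next lemma collects the estimates taken from the literature.

\begin{lem}[Known estimates]\label{known}\leavevmode
\begin{enumerate}
\item[(a)] If $|\gamma|\le H$ then $\beta=1/2$.
\item[(b)] Every zero satisfies $1-\beta\ge1/(5.558691\log|\gamma|)$.
\item[(c)] For $0.9\le\alpha<1$ and $T\ge H$,
\[
N(\alpha,T)\le17.42\,T^{8(1-\alpha)/3}(\log T)^{5-2\alpha}+5.3\log^2T.
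\]
\item[(d)] For $x\ge1$ we have $0\le\psi(x)-\theta(x)\le1.43\sqrt x$ and
\[
|\theta(x)-x|\le1.0472\times10^{-12}\,x+115.1\sqrt x.
\]
\item[(e)] Every zero has $|\gamma|>14$. Moreover $\sum_\rho\gamma^{-2}<0.0463$ and $\sum_{|\gamma|>H}\gamma^{-2}<19/H$.
\end{enumerate}
\end{lem}

We also use the explicit formula
\begin{equation}\label{explicit}
\psi(t)=t-\sum_\rho\frac{t^\rho}{\rho}-\varepsilon(t),\qquad \varepsilon(t)=\log2\pi+\tfrac12\log(1-t^{-2}),
\end{equation}
but only after integrating it term by term against a $C^1$ function over a compact subinterval of $[1,\infty)$. This is justified by the absolutely convergent formula for $\int\psi$ in \cite[Theorem 28]{Ing}. Note that $\varepsilon(t)<1.84$ for $t>1$, and $\varepsilon(t)>0$ for $t\ge2$.

\begin{proof}[Proof of Lemma~\ref{conv}]
Put $x_0=e^{50}$ and $S(u)=\sum_{j=0}^5j!/u^{j+1}$. The derivative of $tS(\log t)$ is $1/\log t-720/\log^7t$. Partial summation therefore gives, for $x\ge x_0$,
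\[
\pi(x)=xS(u)+720\int_{x_0}^x\frac{\dd t}{\log^7t}+\frac{\theta(x)-x}{u}+\int_{x_0}^x\frac{\theta(t)-t}{t\log^2t}\dd t+O^*(x_0).
\]
Differentiating $t/\log^jt$ shows that
\[
0\le\int_{x_0}^x\frac{\dd t}{\log^jt}\le\frac{x}{(1-j/50)\,u^j}\qquad(j=6,7).
\]
For $u\ge100$, the second term on the right thus lies between $0$ and $8.4x/u^6$, and the last two terms together are $O^*(0.4x/u^6)$. Writing $\Pi(u)=e^{-u}\pi(e^u)$, we obtain
\begin{equation}\label{Pi}
\frac{23.71}{u^4}+\frac{119}{u^5}\le u\,\Pi(u)-\Big(1+\frac1u+\frac2{u^2}+\frac6{u^3}\Big)\le\frac{24.29}{u^4}+\frac{129}{u^5}\qquad(u\ge100).
\end{equation}

Now let $u\ge101$ and $w=1/u<0.01$. Inequality \eqref{ram} reads $(u\Pi(u))^2<u\Pi(u-1)$. When the upper bound for $u\Pi(u)$ is squared, the coefficient of $w^5$ is $330.58$ and the later terms total less than $4w^5$. Hence
\[
(u\Pi(u))^2\le1+2w+5w^2+16w^3+64.58w^4+335w^5.
\]
With $(c_0,\dots,c_5)=(1,1,2,6,23.71,119)$, the lower bound in \eqref{Pi} at $u-1$ gives
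\begin{align*}
u\Pi(u-1)&\ge\sum_{j=0}^5\frac{c_jw^j}{(1-w)^{j+1}}=\sum_{n\ge0}w^n\sum_{j=0}^5\binom njc_j\\
&\ge1+2w+5w^2+16w^3+64.71w^4+323w^5.
\end{align*}
The difference is at least $w^4(0.13-12w)$, which is positive.
\end{proof}

\section{$\theta(x)$ for $x$ between $e^{43}$ and $e^{720}$}

This range determines the constant $0.29$.

\begin{prop}\label{middle}
Estimate \eqref{goal} holds for $e^{43}\le x\le e^{720}$.
\end{prop}

\begin{proof}
By Lemma~\ref{known}(d),
\[
u^4\,\frac{|\theta(x)-x|}{x}\le1.0472\times10^{-12}u^4+115.1\,u^4e^{-u/2}.
\]
For $u\ge43$ the first term increases and the second decreases. Their sum is at most $0.0001+0.182$ on $[43,60]$, and at most $0.2815+0.0002$ on $[60,720]$.
\end{proof}

\section{$N(\alpha,T)$ and $\theta(x)$ for $x\ge e^{720}$}\label{large}

\subsection{$N(\alpha,T)$ for $\alpha$ close to $1$}

\begin{prop}\label{few}
For every $T\ge H$,
\[
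N\Big(1-\frac{0.4}{\log T},\,T\Big)\le9\qquad\text{and}\qquad N\Big(1-\frac{0.7}{\log T},\,T\Big)<1000.
\]
\end{prop}

Put $k=1/\sqrt5$ and $d=(\sqrt5-1)/2$. For $a>0$ and real $t$, define
\[
P(a,t)=\frac a{a^2+t^2},\qquad g(a,t)=\sum_{n\ge2}\frac{\Lambda(n)}{n^{1+a}}\Big(1-\frac k{n^d}\Big)\cos(t\log n).
\]
The positive factor $1-kn^{-d}$ is Stechkin's. Without it, the constant $0.284$ in the next lemma would be about $1/2$. The lemma is proved in Section~\ref{rest}.

\begin{lem}\label{g}
Let $T\ge H$, $0<a\le0.1$ and $|t|\le2T$. Let $\mathcal Z$ be any finite family of zeros with $\beta\ge0.9$, each repeated at most as often as its multiplicity. Then $g(a,0)\le1/a$ and
\[
g(a,t)\le P(a,t)+0.284\log T-0.045-\sum_{\substack{\rho\in\mathcal Z\\|t-\gamma|\le1/2}}P(a+1-\beta,\,t-\gamma).
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{few}]
Take $\lambda,A,B,J_0$ from either row of the following table, where $m=1/(A+\lambda)-0.284$.
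\[
\begin{array}{|c|c|c|c|c|c|}\hline
\lambda&A&B&J_0&m\ge&m^2(2A-B)-0.284\ge\\ \hline
0.4&0.6&0.3&20&0.716&0.177\\
0.7&0.4&0.04&2000&0.625&0.0128\\ \hline
\end{array}
\]
Put $\ell=\log T$, $a=A/\ell$ and $b=B/\ell$. List the zeros with $\beta\ge1-\lambda/\ell$ and $|\gamma|\le T$ as $1-\delta_j+i\gamma_j$, for $1\le j\le J$. Then $J=2N(1-\lambda/\ell,T)$, and we must show that $J<J_0$.

Suppose that $J\ge J_0$, and put $c=Jm(2A-B)$. In both rows,
\begin{equation}\label{c}
2c\ge0.95J_0\ge(A+\lambda)/B.
\end{equation}
The sum $Y(n)=\sum_jn^{i\gamma_j}$ is real, because the list is stable under conjugation. Therefore
\begin{align*}
0&\le\sum_{n\ge2}\frac{\Lambda(n)}n\Big(1-\frac k{n^d}\Big)\big(c\,n^{b/2-a}+n^{-b/2}Y(n)\big)^2\\
&=c^2g(2a-b,0)+2c\sum_jg(a,\gamma_j)+\sum_{j,l}g(b,\gamma_j-\gamma_l).
\end{align*}
Apply Lemma~\ref{g}, taking for $\mathcal Z$ the whole list in the single sum and the empty family in the double sum. The term $-0.045$ absorbs $P(a,\gamma_j)$. It also absorbs $P(b,y)$ when $|y|>1/2$, since then $P(b,y)\le4b\le1.2/h<0.045$. We are left with
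\[
0\le\frac{c^2\ell}{2A-B}+0.284\,\ell\,(2cJ+J^2)+\sum_{\substack{j,l\\|\gamma_j-\gamma_l|\le1/2}}\big(P(b,\gamma_j-\gamma_l)-2cP(a+\delta_l,\gamma_j-\gamma_l)\big).
\]
The function $v\mapsto vP(v,y)$ is non-decreasing for $v>0$, and $b\le a+\delta_l$. By \eqref{c},
\[
P(b,y)\le\frac{a+\delta_l}b\,P(a+\delta_l,y)\le2c\,P(a+\delta_l,y).
\]
So the terms with $j\ne l$ may be dropped, however close the ordinates are. Each term with $j=l$ is at most $\ell/B-2c\ell/(A+\lambda)$. After division by $\ell$,
\[
0\le\frac{c^2}{2A-B}-2cJm+0.284J^2+\frac JB=\frac JB-J^2\big(m^2(2A-B)-0.284\big).
\]
This gives $J<19$ in the first row and $J<1954$ in the second, contrary to $J\ge J_0$.
\end{proof}

\subsection{From the zeros to $\theta(x)$}

\begin{lem}\label{sum}
For $x\ge e^{720}$,
\[
\sum_{\beta\ge0.91}\frac{x^{\beta-1}}{|\gamma|}\le\frac1{4\log^4x}.
\]
\end{lem}

\begin{prop}\label{top}
Estimate \eqref{goal} holds for $x\ge e^{720}$.
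\end{prop}

\begin{proof}[Proof of Lemma~\ref{sum}]
Let $Z(T)$ be the sum of $x^{\beta-1}$ over the zeros with $\beta\ge0.91$ and $0<\gamma\le T$. By Lemma~\ref{known}(a), the sum to be estimated equals $2\int_H^\infty Z(T)T^{-2}\dd T$.

Let $T\ge H$ and $\ell=\log T$. Cut the range of $1-\beta$ at the three points $0.4/\ell<0.7/\ell<0.03$. Lemma~\ref{known}(b) and Proposition~\ref{few} give
\begin{equation}\label{four}
Z(T)\le9e^{-u/(5.558691\ell)}+1000e^{-0.4u/\ell}+N(0.97,T)e^{-0.7u/\ell}+N(0.91,T)e^{-0.03u}.
\end{equation}
Put $r=u/720\ge1$ and $q=\ell/h\ge1$. Then $u/\ell\ge25.06\,r/q$ and $q\le e^{q-1}=(T/H)^{1/h}$. For $z\ge4$,
\[
r^4e^{-zr/q}\le\big(re^{-r/q}\big)^z\le(q/e)^z\le e^{-z}(T/H)^{z/h}.
\]
We use this for the first three exponentials in \eqref{four}, with $z=4.5$, $10$ and $17.5$. For the fourth, the case $q=1$ gives $r^4e^{-0.03u}\le e^{-21.6}$.

Next, Lemma~\ref{known}(c) implies $N(\alpha,T)\le18\,T^{8(1-\alpha)/3}(hq)^{5-2\alpha}$. We have $H^{0.08}<9.96$, $h^{3.06}<29\,100$, $H^{0.24}<988$ and $h^{3.18}<43\,500$, so
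\[
N(0.97,T)\le5.3\times10^6\,(T/H)^{0.187},\qquad N(0.91,T)\le7.8\times10^8\,(T/H)^{0.36}.
\]
Each term of \eqref{four}, multiplied by $r^4$, is therefore at most $C(T/H)^\nu$ with the following values.
\[
\begin{array}{|c|c|c|c|c|}\hline
\text{term}&1&2&3&4\\ \hline
z&4.5&10&17.5&21.6\\
C&0.100&0.046&0.134&0.330\\
\nu&0.16&0.35&0.80&0.36\\
C/(1-\nu)\le&0.12&0.08&0.67&0.52\\ \hline
\end{array}
\]
The last row sums to $1.39$. Since $\int_H^\infty(T/H)^\nu T^{-2}\dd T=1/((1-\nu)H)$, we conclude that
\[
2\int_H^\infty\frac{Z(T)}{T^2}\dd T\le\frac{2.78}{Hr^4}=\frac{2.78\times720^4}{H\,u^4}<\frac{0.25}{u^4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{top}]
Put $\eta=x^{-0.045}$. As $\psi$ is non-decreasing, $\psi(x)$ lies between the mean values of $\psi$ on $[(1-\eta)x,x]$ and on $[x,(1+\eta)x]$. We compute either mean with \eqref{explicit}.

The term $t$ gives $x+O^*(\eta x/2)$, and $\varepsilon(t)$ gives $O^*(2)$. A zero with $\beta\ge0.91$ contributes $O^*((1+\eta)x^\beta/|\gamma|)$. Any other zero contributes, in absolute value, at most
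\[
\frac{3x^{\beta+1}}{\eta x\,|\rho(\rho+1)|}\le\frac{3\eta x}{\gamma^2}.
\]
By Lemma~\ref{sum} and Lemma~\ref{known}(d),(e),
\[
\frac{|\theta(x)-x|}x\le\frac{1+\eta}{4u^4}+0.64\,\eta+\frac2x+\frac{1.43}{\sqrt x}\le\frac1{4u^4}+\eta.
\]
Finally $\eta u^4\le720^4e^{-32.4}<0.003$.
\end{proof}

\section{$\sigma(n)$ for $\log n\ge2.9\times10^{13}$}

We compare $\log(\sigma(n)/n)$ with a sum over prime powers, one prime at a time. This is the method behind colossally abundant numbers \cite{Ram,Rob}. For $x\ge2$, a prime $p$ and an integer $a\ge0$, put $\epsilon_p=(\log p)/(x\log x)$ and
\[
\Delta_p(a)=\sum_{j\ge1}\max\Big(\frac1{jp^j}-\epsilon_p,\,0\Big)+a\epsilon_p-\log\Big(1+\frac1p+\dots+\frac1{p^a}\Big).
\]
The zeros enter through an integral studied by Nicolas \cite{Nic},
\[
I(x)=\int_x^\infty(\psi(t)-t)\,\frac{1+\log t}{t^2\log^2t}\dd t.
\]
The next two lemmas are proved in Section~\ref{rest}.

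\begin{lem}\label{identity}
If $n=\prod_pp^{a_p}$ and $x=\log n\ge2$, then
\[
\log\frac{e^{\gamma_0}n\log\log n}{\sigma(n)}=I(x)+\sum_p\Delta_p(a_p).
\]
\end{lem}

\begin{lem}\label{Delta}
Let $x\ge2.9\times10^{13}$.
\begin{enumerate}
\item[(a)] We always have $\Delta_p(a)\ge0$.
\item[(b)] If $p\le x$, then $\Delta_p(a)\ge0.999\,p^{-a-1}-10/x$.
\item[(c)] For any exponents $a_p$, we have $\sum_p\Delta_p(a_p)\ge0.46/(\sqrt x\log x)$.
\end{enumerate}
\end{lem}

Only a lower bound for $I(x)$ is needed. As in \cite{Ros,Bu,CH}, we smooth away the unverified zeros and use $\Lambda\ge0$ to control the cost of smoothing. Here this cost is quadratic in the smoothing width, by Jensen's inequality.

\begin{prop}\label{I}
For $x\ge10^{13}$,
\[
I(x)\log x\ge-\frac{0.05}{\sqrt x}-4\times10^{-24}.
\]
\end{prop}

\begin{proof}
For real $v$, put
\[
G(v)=\int_v^\infty\big(e^{-y}\psi(e^y)-1\big)\dd y,\qquad F(v)=-\sum_\rho\frac{e^{(\rho-1)v}}{\rho(1-\rho)}.
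\]
By dominated convergence, $F(v)\to0$ as $v\to+\infty$. Integrating \eqref{explicit} against $t^{-2}$ therefore gives
\begin{equation}\label{GF}
G(v)=F(v)-\int_{e^v}^\infty\frac{\varepsilon(t)}{t^2}\dd t\qquad(v\ge0).
\end{equation}
We claim that
\begin{equation}\label{GF2}
G(v)\ge F(v)-2e^{-v}\qquad(v\in\mathbb R).
\end{equation}
For $v\ge0$ this follows from \eqref{GF}. For $v<0$ we have $G(v)=G(0)+v\ge-1.89+v\ge-1.89e^{-v}$, while $F(v)\le0.05e^{-v}$. This proves the claim.

The function $\xi\mapsto G(-\log\xi)+\log\xi$ is a primitive of $\psi(1/\xi)$ on $(0,\infty)$, so it is concave. Let $\tau=32/H^2$, and let $V$ be a Gaussian random variable with mean $\tau$ and variance $2\tau$. Then $\mathbb E\,e^{zV}=e^{\tau z(z+1)}$ for complex $z$. In particular,
\[
\mathbb E\,e^{-V}=1,\qquad\big|\mathbb E\,e^{(\rho-1)V}\big|\le e^{-\tau\gamma^2}.
\]
Jensen's inequality, applied to $\xi=e^{-u-V}$, gives $G(u)\ge\mathbb E\,G(u+V)-\tau$. Using \eqref{GF2} and Lemma~\ref{known}(a),(e), we find
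\begin{equation}\label{Glow}
G(u)\ge-\frac{0.0463}{\sqrt x}-\frac{19e^{-32}}H-\frac2x-\frac{32}{H^2}\ge-\frac{0.047}{\sqrt x}-\frac{33}{H^2},
\end{equation}
because $19He^{-32}<0.73$.

It remains to pass from $G$ to $I$. Let $G_2(v)=\int_v^\infty G(y)\dd y$. For $v\ge u$, \eqref{GF} and Lemma~\ref{known}(a),(e) give
\[
|G_2(v)|\le\sum_\rho\frac{x^{\beta-1}}{|\gamma|^3}+\frac2x\le\frac{0.004}{\sqrt x}+\frac{19}{H^2}.
\]
Put $\omega(v)=1/v+1/v^2$. Two integrations by parts yield
\[
I(x)=-\int_u^\infty G'(v)\omega(v)\dd v=G(u)\omega(u)+G_2(u)\omega'(u)+\int_u^\infty G_2(v)\omega''(v)\dd v.
\]
Since $\omega''>0$, the last two terms together are at most $2|\omega'(u)|\sup_{v\ge u}|G_2(v)|$ in absolute value. For $u\ge29$ we have $2|\omega'(u)|\le0.072\,\omega(u)$ and $u\omega(u)\le1.035$. With \eqref{Glow}, this gives
\[
uI(x)\ge-1.035\Big(\frac{0.0473}{\sqrt x}+\frac{34.4}{H^2}\Big)\ge-\frac{0.05}{\sqrt x}-\frac{36}{H^2},
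\]
and $36/H^2=4\times10^{-24}$.
\end{proof}

\section{Remaining proofs}\label{rest}

\begin{proof}[Proof of Lemma~\ref{known}]
Part (a) is due to Platt and Trudgian \cite{PT1}, and (b) to Mossinghoff, Trudgian and Yang \cite{MTY}. Part (c) is the estimate of Kadiri, Lumley and Ng \cite{KLN}, with the constants of \cite{FKS} rounded up; this form is recalled in \cite[\S2]{FJ}.

The first bound in (d) is \cite[Theorem 13]{RS}. The second follows from it and from the inequality
\[
|\psi(x)-x|\le\frac{\pi}{3\times10^{12}}\,x+113.67\sqrt x\qquad(x\ge1)
\]
of \cite[Corollary 1.3]{CH}.

For the first two assertions of (e), see \cite{Ros}. The bound given there for the number of zeros also implies $N(0,T)\le(T\log T)/(2\pi)$ for $T\ge H$. Hence
\[
\sum_{|\gamma|>H}\frac1{\gamma^2}\le4\int_H^\infty\frac{N(0,T)}{T^3}\dd T\le\frac{2(h+1)}{\pi H}<\frac{19}H.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{g}]
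For $0\le\delta\le1$ and real $y$, put
\[
D(\delta,y)=P(a+\delta,y)+P(a+1-\delta,y)-kP(a+d+\delta,y)-kP(a+d+1-\delta,y).
\]
We first show that $D\ge0$, which is a form of Stechkin's inequality. Let
\[
E(v,y)=P(v+1,y)-kP(v+d,y)-kP(v+d+1,y).
\]
Since $d(d+1)=1$ and $k(2d+1)=1$,
\[
E(0,y)=\frac1{1+y^2}-\frac{1+y^2}{1+3y^2+y^4}\ge0.
\]
The function $E$ is harmonic on the half-plane $v\ge0$ and tends to $0$ at infinity, so it is non-negative there. Likewise $D$ is harmonic on the strip $0\le\delta\le1$ and tends to $0$ at infinity. On both edges it equals $P(a,y)+E(a,y)$. Hence $D\ge0$.

We next show that
\begin{equation}\label{D}
D(\delta,y)\ge P(a+\delta,y)\qquad(0\le\delta\le0.1,\ |y|\le1/2).
\end{equation}
The difference of the two sides equals $E(a,y)\ge0$ at $\delta=0$. With $Q(v)=(v^2-y^2)/(v^2+y^2)^2$, its derivative in $\delta$ is
\[
Q(a+1-\delta)+kQ(a+d+\delta)-kQ(a+d+1-\delta)\ge\frac{0.81-0.25}{(1.21+0.25)^2}+0-\frac k{1.5^2}>0.
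\]
This proves \eqref{D}.

Now let $s=1+a+it$. By \cite[Chapter 12]{Dav},
\begin{equation}\label{had}
-\Re\frac{\zeta'}\zeta(s)=P(a,t)-\frac{\log\pi}2+\frac12\Re\frac{\Gamma'}\Gamma\Big(\frac s2+1\Big)-\sum_\rho P(a+1-\beta,t-\gamma).
\end{equation}
At $t=0$ we have $(\Gamma'/\Gamma)(s/2+1)<\log1.55<\log\pi$. Thus $g(a,0)\le-(\zeta'/\zeta)(1+a)\le1/a$.

For general $t$, subtract from \eqref{had} $k$ times the same identity at $s+d$, and pair $\rho$ with $1-\bar\rho$. This gives
\[
g(a,t)\le P(a,t)+W-\frac12\sum_\rho D(1-\beta,t-\gamma),
\]
where $W$ collects the terms involving $\Gamma$ and $\log\pi$. A zero in $\mathcal Z$ and its mirror image together contribute $-D(1-\beta,t-\gamma)$. We apply \eqref{D} to those with $|t-\gamma|\le1/2$, and discard all the other zeros.

To bound $W$, we use
\[
\frac{\Gamma'}\Gamma(z)-\log z=-\int_0^\infty\Big(\frac1{1-e^{-v}}-\frac1v\Big)e^{-zv}\dd v=O^*\Big(\frac1{\Re z}\Big)\qquad(\Re z>0),
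\]
the bracket being between $0$ and $1$. Both arguments of $\Gamma'/\Gamma$ have real part at least $3/2$. Also $|s+d+2|\ge|s+2|$ and $|s+2|\le2T+3.1$. Therefore
\[
W\le\frac{1-k}2\log\frac{2T+3.1}{2\pi}+\frac{1+k}3\le0.2764\log T+0.17\le0.284\log T-0.045.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{identity}]
Consider
\[
K(x)=\sum_{m\le x}\Lambda(m)\Big(\frac1{m\log m}-\frac1{x\log x}\Big)=\int_2^x\psi(t)\,\frac{1+\log t}{t^2\log^2t}\dd t,
\]
where $m$ runs over prime powers. The integral shows that $K(x)+I(x)-\log\log x+1/\log x$ is constant. Letting $x\to\infty$ and using Mertens' theorem, we see that the constant is $\gamma_0$.

On the other hand, $K(x)=\sum_{p,j}\max(1/(jp^j)-\epsilon_p,0)$, and $\sum_pa_p\epsilon_p=1/\log x$ because $x=\log n$. Hence
\[
\sum_p\Delta_p(a_p)=K(x)+\frac1{\log x}-\log\frac{\sigma(n)}n=\gamma_0+\log\log x-I(x)-\log\frac{\sigma(n)}n.\qedhere
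\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Delta}]
(a) With $z=1/p$, the terms $j\le a$ give
\[
\Delta_p(a)\ge\sum_{1\le j\le a}\frac{z^j}j-\log(1+z+\dots+z^a).
\]
The power series $\exp(\sum_{j\le a}z^j/j)$ has non-negative coefficients and agrees with $1/(1-z)$ up to degree $a$. So the right side is non-negative.

(b) By (a), and since $\epsilon_p\le1/x$,
\[
\Delta_p(a)\ge\Delta_p(a)-\Delta_p(a+10)=\log\frac{1-p^{-a-11}}{1-p^{-a-1}}-10\epsilon_p\ge(1-2^{-10})\,p^{-a-1}-\frac{10}x.
\]

(c) Put $y=\sqrt{2x}>7.6\times10^6$, and let $y<p\le10y$. Then $p^{-2}\le1/(2x)\le\epsilon_p\le1/x\le1/(2p)$. Keeping only the term $j=1$ in the definition of $\Delta_p$, we get
\[
\Delta_p(0)\ge\frac1{2p},\qquad\Delta_p(1)\ge\frac1{2p^2}-\frac1{3p^3},
\]
and, for $a\ge2$,
\[
\Delta_p(a)\ge\epsilon_p+\frac1p+\log\Big(1-\frac1p\Big)\ge\frac1{p^2}-\frac1{2p(p-1)}.
\]
In every case $\Delta_p(a)\ge0.499/p^2$.

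By Lemma~\ref{known}(d), $|\theta(t)-t|\le0.042\,t$ for $t\ge y$. Hence
\[
\sum_{y<p\le10y}\frac{\log p}{p^2}=\frac{\theta(10y)}{100y^2}-\frac{\theta(y)}{y^2}+2\int_y^{10y}\frac{\theta(t)}{t^3}\dd t\ge\frac{1.9\times0.958-1.042}y>\frac{0.77}y.
\]
Since $\log(10y)\le0.59\log x$, part (a) now gives
\[
\sum_p\Delta_p(a_p)\ge\frac{0.499\times0.77}{0.59\sqrt{2x}\,\log x}>\frac{0.46}{\sqrt x\log x}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Propositions~\ref{middle} and~\ref{top} give \eqref{goal} for all $x\ge e^{43}$. By Lemma~\ref{conv}, \eqref{ram} holds for $x\ge e^{101}$. Johnston \cite[Theorem 5.1]{Joh} proved it for $38\,358\,837\,683\le x\le e^{103}$, and the two ranges overlap. The failure at $38\,358\,837\,682$ is part of the computation of Dudek and Platt \cite{DP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $n=\prod_p p^{a_p}>5040$ violate \eqref{rob}, and put $x=\log n$. By \eqref{MP} we have $x>2.9\times10^{13}$, and by Lemma~\ref{identity},
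\begin{equation}\label{fail}
I(x)+\sum_p\Delta_p(a_p)\le0.
\end{equation}
Proposition~\ref{I} and Lemma~\ref{Delta}(c) then give $0.41/\sqrt x\le4\times10^{-24}$. Hence $x>10^{46}$.

It follows that $\log x>105$, and Proposition~\ref{I} now yields $I(x)>-4.3\times10^{-26}$. Suppose that some prime power $p^t\le2\times10^{25}$ does not divide $n$. Then $p^{a_p+1}\le2\times10^{25}$, so Lemma~\ref{Delta}(b) gives $\Delta_p(a_p)>4.9\times10^{-26}$. The other terms of the sum are non-negative, and this contradicts \eqref{fail}. Thus every positive integer up to $2\times10^{25}$ divides $n$. Finally, $2^{84}<1.94\times10^{25}$.
\end{proof}

\begin{rem}
The half-plane of \cite{OAI}, used term by term, would not replace the convexity argument in Proposition~\ref{I}. With Lemma~\ref{known}(e) it bounds the contribution of the unverified zeros to $G(u)$ by $19x^{-1/8}/H$. At $x=10^{46}$ this is about $10^{-17}$, against less than $4\times10^{-24}$ in \eqref{Glow}.
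\end{rem}

\begin{thebibliography}{CLMS07}

\bibitem[Axl18]{Ax1} C. Axler, Estimates for $\pi(x)$ for large values of $x$ and Ramanujan's prime counting inequality, \emph{Integers} 18 (2018); arXiv:1703.02407.

\bibitem[Axl22]{Ax2} C. Axler, On Ramanujan's prime counting inequality, arXiv:2207.02486.

\bibitem[Axl23]{Ax3} C. Axler, On Robin's inequality, \emph{Ramanujan J.} 61 (2023); arXiv:2110.13478.

\bibitem[Bel24]{Bel} C. Bellotti, An explicit log-free zero density estimate for the Riemann zeta-function, arXiv:2405.12545.

\bibitem[Ber94]{Ber} B. C. Berndt, \emph{Ramanujan's Notebooks, Part IV}, Springer, 1994.

\bibitem[BT15]{BT} K. Broughan and T. Trudgian, Robin's inequality for 11-free integers, \emph{Integers} 15 (2015), A12.

\bibitem[B\"ut16]{Bu} J. B\"uthe, Estimating $\pi(x)$ and related functions under partial RH assumptions, \emph{Math. Comp.} 85 (2016).

\bibitem[CH25]{CH} A. Chirre and H. A. Helfgott, Optimal bounds for sums of non-negative arithmetic functions, arXiv:2512.15709.

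\bibitem[CLMS07]{CLMS} Y. Choie, N. Lichiardopol, P. Moree and P. Sol\'e, On Robin's criterion for the Riemann hypothesis, \emph{J. Th\'eor. Nombres Bordeaux} 19 (2007).

\bibitem[Dav00]{Dav} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem[De24]{De} S. De, On proving Ramanujan's inequality using a sharper bound for the prime counting function $\pi(x)$, arXiv:2408.02591.

\bibitem[DP15]{DP} A. W. Dudek and D. J. Platt, On solving a curious inequality of Ramanujan, \emph{Exp. Math.} 24 (2015); arXiv:1407.1901.

\bibitem[FJ26]{FJ} A. Fiori and M. Jaskari, Explicit bounds for the prime number theorem, arXiv:2609.23222.

\bibitem[FKS23]{FKS} A. Fiori, H. Kadiri and J. Swidinsky, Sharper bounds for the Chebyshev function $\psi(x)$, \emph{J. Math. Anal. Appl.} 527 (2023).

\bibitem[Has12]{Has} M. Hassani, On an inequality of Ramanujan concerning the prime counting function, \emph{Ramanujan J.} 28 (2012), 435--442.

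\bibitem[HB92]{HB} D. R. Heath-Brown, Zero-free regions for Dirichlet $L$-functions, and the least prime in an arithmetic progression, \emph{Proc. London Math. Soc.} 64 (1992), 265--338.

\bibitem[Ing32]{Ing} A. E. Ingham, \emph{The Distribution of Prime Numbers}, Cambridge University Press, 1932.

\bibitem[Joh22]{Joh} D. R. Johnston, Improving bounds on prime counting functions by partial verification of the Riemann hypothesis, \emph{Ramanujan J.} 59 (2022), 1307--1321.

\bibitem[KLN18]{KLN} H. Kadiri, A. Lumley and N. Ng, Explicit zero density for the Riemann zeta function, \emph{J. Math. Anal. Appl.} 465 (2018), 22--46.

\bibitem[MP21]{MP} T. Morrill and D. J. Platt, Robin's inequality for 20-free integers, \emph{Integers} 21 (2021), A28; arXiv:1809.10813.

\bibitem[MTY24]{MTY} M. J. Mossinghoff, T. S. Trudgian and A. Yang, Explicit zero-free regions for the Riemann zeta-function, \emph{Res. Number Theory} 10 (2024).

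\bibitem[Nic83]{Nic} J.-L. Nicolas, Petites valeurs de la fonction d'Euler, \emph{J. Number Theory} 17 (1983), 375--388.

\bibitem[Ope26]{OAI} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$, preprint, 30 September 2026, github.com/openai/math.

\bibitem[PT21a]{PT1} D. Platt and T. Trudgian, The Riemann hypothesis is true up to $3\cdot10^{12}$, \emph{Bull. London Math. Soc.} 53 (2021), 792--797.

\bibitem[PT21b]{PT2} D. Platt and T. Trudgian, The error term in the prime number theorem, \emph{Math. Comp.} 90 (2021), 871--881.

\bibitem[Ram97]{Ram} S. Ramanujan, Highly composite numbers, annotated by J.-L. Nicolas and G. Robin, \emph{Ramanujan J.} 1 (1997), 119--153.

\bibitem[Rob84]{Rob} G. Robin, Grandes valeurs de la fonction somme des diviseurs et hypoth\`ese de Riemann, \emph{J. Math. Pures Appl.} 63 (1984), 187--213.

\bibitem[Ros41]{Ros} J. B. Rosser, Explicit bounds for some functions of prime numbers, \emph{Amer. J. Math.} 63 (1941), 211--232.

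\bibitem[RS62]{RS} J. B. Rosser and L. Schoenfeld, Approximate formulas for some functions of prime numbers, \emph{Illinois J. Math.} 6 (1962), 64--94.

\bibitem[SP12]{SP} P. Sol\'e and M. Planat, The Robin inequality for 7-free integers, \emph{Integers} 12 (2012), 301--309.

\bibitem[Ste70]{Ste} S. B. Stechkin, Zeros of the Riemann zeta-function, \emph{Mat. Zametki} 8 (1970), 419--429.

\end{thebibliography}
\end{document}
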